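\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defin}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\ep{\varepsilon}
\def\cO{\mathcal{O}}
\def\cI{\mathcal{I}}
\def\cW{\mathcal{W}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\disp}{\operatorname{disp}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\Nm}{\operatorname{Nm}}

\begin{document}

\title[Minimal dispersion]{The Minimal Dispersion of Points in the Cube and on the Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the volume of the largest empty axis-parallel box amidst $n$ optimally placed points, with nearly sharp dependence on the dimension $d$. For the unit cube we prove that this volume is at most $(2+o(1))\,d\log d/n$, where $o(1)\to0$ as $d\to\infty$, uniformly in $n$. This improves the bound $8000\,d^2\log d/n$ of Bukh and Chao, gives the upper half of their conjecture, and for large $n$ is within a factor $O(\log d)$ of their lower bound. For periodic boxes on the torus we prove an upper bound of order $d\log d/n$ and, for $n\geqslant\exp(2\log^5d)$, a lower bound that matches it up to a factor $O(\log\log d)$. In particular, Ullrich's lower bound $d/n$ for the torus is not of the correct order.
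\end{abstract}

\maketitle

\section{Introduction and Notation}

This paper concerns the size of the largest box that avoids a well-chosen set of $n$ points in dimension $d$. By the \emph{dispersion} of a finite set $X\subset[0,1]^d$ we mean
$$
\disp(X):=\sup\{|B|\colon B\subset[0,1]^d \text{ is an axis-parallel box},\ B\cap X=\emptyset\},
$$
and the \emph{minimal dispersion} $\disp(n,d)$ is the infimum of $\disp(X)$ over all $n$-point sets. Replacing the cube by the torus $\T^d=\R^d/\mathbb{Z}^d$, and boxes by \emph{periodic boxes} (products of arcs), we obtain $\disp_\T(X)$ and $\disp_\T(n,d)$. Slicing along one coordinate shows that
\begin{equation}\label{trivial}
\frac1{n+1}\leqslant\disp(n,d)\leqslant\disp_\T(n,d).
\end{equation}

Dispersion is the analogue of the covering radius in which balls are replaced by boxes of all shapes. It occurs in quasi-Monte Carlo methods \cite{RT}, in computational geometry \cite{DJ}, and in the approximation of high-dimensional functions (see the references in \cite{AHR}). For fixed $d$ the order of $\disp(n,d)$ is $1/n$, and the problem is to find how the constant depends on $d$.

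The bounds of Rote and Tichy \cite{RT} and of Larcher (see \cite{AHR}) grow at least exponentially with $d$. Aistleitner, Hinrichs and Rudolf \cite{AHR} showed that the constant is at least of order $\log d$. Bukh and Chao \cite{BC} improved both sides to
\begin{equation}\label{bc}
\frac{2d}{en}\left(1-\frac{4d}{n^{1/d}}\right)\leqslant\disp(n,d)\leqslant\frac{8000\,d^2\log d}{n},
\end{equation}
and conjectured that the truth is
\begin{equation}\label{conj}
\disp(n,d)\asymp\frac{d\log d}{n}\qquad\text{for $n$ large in terms of $d$}.
\end{equation}
A second line of work \cite{Ru,LL,AL} relies on independent random points. It shows that dispersion $\ep\leqslant1/3$ is attained by $Cd\ep^{-1}\log\log(8/\ep)$ points in the cube and by $Cd\ep^{-1}\log(d/\ep)$ points on the torus. These bounds are nearly linear in $d$, but they are not of order $1/\ep$. For the torus, M.~Ullrich \cite{U1} proved that $\disp_\T(n,d)\geqslant\min\{1,d/n\}$. To our knowledge these are the best earlier estimates for large $n$.

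Our first goal is to prove the upper bound in \eqref{conj}, for both the cube and the torus. Our second is to prove the lower bound for the torus up to a factor $\log\log d$. We do not prove the lower bound in \eqref{conj} for the cube, which remains open.

The starting point is the method used by Reznikov and Saff \cite{RS} for the covering radius of random points. They replace the family of all balls by a finite net whose mesh is finer than the radius by a logarithmic factor. Almost no volume is lost, and a random set meets every ball once the expected number of its points in a ball slightly exceeds the logarithm of the size of the net. For independent points this logarithm is of order $\log n$, and the loss is unavoidable. We apply the method to a random set that is invariant under a large group of volume-preserving maps sending boxes to boxes. Modulo this group, the boxes of a given volume admit a net of size $d^{(2+o(1))d}$, which does not depend on $n$.

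Making a random set periodic goes back to Rogers \cite{Ro}, and a periodic random selection also appears in the construction of \cite{BC}. Lattices of algebraic integers were used for dispersion in \cite{U2}. Here the units of the field supply the additional periodicity, in the shape of the box. For the lower bound we use a container lemma of Campos and Samotij \cite{CS}.

Section \ref{seccube} states the results for the cube and Section \ref{sectorus} those for the torus. Section \ref{secaux} contains auxiliary lemmas, and the theorems are proved in Section \ref{secproofs}. We use the following conventions.

\begin{itemize}
\item All boxes are axis-parallel. Their sides may be open, closed or half-open, and an arc may be the whole circle. The volume of $B$ is $|B|$.
\item For a finite set $Y$, we denote by $Y_p$ the random subset that contains each element independently with probability $p$.
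\item The letters $c_1$, $C$, $C_1$ and the constants in $O(\cdot)$ are positive and absolute; they may change between occurrences. Logarithms are natural.
\end{itemize}

\section{Main Theorem for the Cube}\label{seccube}

\begin{theorem}\label{cube}
For all $d\geqslant3$ and $n\geqslant1$,
$$
\disp(n,d)\leqslant\frac{2d\log d+Cd\log\log d}{n}.
$$
\end{theorem}

Together with the first inequality in \eqref{bc}, this determines the power of $d$ in the problem.

\begin{corollary}
If $d\geqslant3$ and $n\geqslant(8d)^d$, then
$$
d/e\leqslant n\cdot\disp(n,d)\leqslant2d\log d+Cd\log\log d.
$$
Thus $n\cdot\disp(n,d)=d^{1+o(1)}$ as $d\to\infty$, uniformly in such $n$.
\end{corollary}

\begin{remark}
The coefficient $2$ has a simple origin. A box has $d$ side lengths and $d$ coordinates of its center, and each must be recorded with relative precision about $1/d$.
\end{remark}

\section{Main Theorems for the Torus}\label{sectorus}

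\begin{theorem}\label{torusabove}
For all $d\geqslant3$ and $n\geqslant1$ we have $\disp_\T(n,d)\leqslant Cd\log d/n$.
\end{theorem}

The next result shows that the logarithm cannot be removed.

\begin{theorem}\label{torusbelow}
For all $d\geqslant3$ and $n\geqslant\exp(2\log^5d)$,
$$
\disp_\T(n,d)\geqslant\frac{c_1\,d\log d}{n\log\log d}.
$$
\end{theorem}

\begin{corollary}
As $d\to\infty$, uniformly in $n\geqslant\exp(2\log^5d)$,
$$
\disp_\T(n,d)=\frac{d\,(\log d)^{1+o(1)}}{n}.
$$
\end{corollary}

\begin{remark}
The proof of Theorem \ref{torusbelow} removes from each of many coordinates a short arc that contains unusually many points. What remains of the circle is again an arc. The corresponding statement fails for an interval, and so the argument does not apply to the cube.
\end{remark}

\section{Auxiliary lemmas}\label{secaux}

\subsection{A number field}
We use two classical theorems. By the theorem of Golod and Shafarevich (see \cite{Roq}), some real quadratic field has an infinite tower of $2$-extensions unramified at all places. Hence for every $a\geqslant1$ there is a totally real field of degree $2^a$ and discriminant at most $C^{2^a}$. By Linnik's theorem \cite{Li}, for every $m\geqslant2$ there is a prime $\ell\equiv1\pmod m$ with $\ell\leqslant m^C$.

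\begin{lemma}\label{field}
For every large $d$ there is a totally real field of degree $d'\in[d,d+2d/\log d]$ whose discriminant is at most $(\log d')^{Cd'}$.
\end{lemma}

\begin{proof}
Choose $a$ with $\log d\leqslant d/2^a<2\log d$, and let $m$ be the least odd integer not below $d/2^a$. Then $d':=2^am$ lies in the stated interval. Take $\ell$ as in Linnik's theorem. The $\ell$-th cyclotomic field has a subfield of degree $m$, which is totally real because $m$ is odd, and has discriminant $\ell^{m-1}$. Its compositum with the above field of degree $2^a$ is totally real, has degree $d'$, and has discriminant at most $(C\ell)^{d'}$.
\end{proof}

In the next two subsections we fix such a field, write $d$ for its degree and $\Delta$ for its discriminant, and assume that $d$ is large. We identify an element of the field with the vector of its $d$ real embeddings, so that multiplication is coordinatewise. The ring of integers $\cO$ is then a lattice in $\R^d$ of covolume $\sqrt\Delta$, and the dual lattice $\cO^*$ is the inverse of the different. With $\Nm(x):=|x_1\cdots x_d|$,
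\begin{equation}\label{norm}
\Nm(x)\geqslant1\ \ (x\in\cO\setminus\{0\}),\qquad\Nm(\xi)\geqslant1/\Delta\ \ (\xi\in\cO^*\setminus\{0\}).
\end{equation}
Put
$$
\delta:=\frac1{d\lceil\log d\rceil},\qquad V:=\Delta\,(40\log d)^d,\qquad q:=\lfloor V^{1/d}\rfloor+1.
$$
By Lemma \ref{field},
\begin{equation}\label{small}
\log\Delta\leqslant\log V<\log q^d=O(d\log\log d).
\end{equation}
It follows from \eqref{norm} that
\begin{equation}\label{inj}
\text{distinct points of a box of volume at most $V$ are not congruent modulo $q\cO$.}
\end{equation}

To treat the cube and the torus together, we attach marks to the coordinates. Let $\Sigma=\{+\}$ for the cube and $\Sigma=\{+,-\}$ for the torus.

\begin{defin}
A \emph{range} is a set
$$
W=\{(x,s)\in\R^d\times\Sigma^d\colon x_i\in W_i^{s_i}\text{ for all }i\},
$$
where each $W_i^s$, $s\in\Sigma$, is a union of at most two bounded intervals. Its \emph{measure} is $|W|:=\prod_iw_i$, where $w_i:=\sum_{s\in\Sigma}|W_i^s|$. The range is \emph{connected} if each $I_i:=\bigcup_sW_i^s$ is an interval. In that case $\prod_iI_i$ is its \emph{hull}.
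\end{defin}

For $\Sigma=\{+\}$ a connected range is just a box. For every connected range, $|I_i|\leqslant w_i\leqslant2|I_i|$.

\subsection{Counting lattice points}

\begin{lemma}\label{count}
A range $W$ with $|W|\geqslant V/2$ contains at least $(1-5/\log d)|W|/\sqrt\Delta$ points of $\cO\times\Sigma^d$.
\end{lemma}

\begin{proof}
For each $i$ the sets $W_i^s$ have at most four components in total. Shorten each component by $\delta w_i/2$ at both ends, discarding it if it is too short. Convolve its indicator with the uniform probability density on $[-\delta w_i/2,\delta w_i/2]$, and let $g_i$ be the sum of the resulting functions. Then $g_i$ is continuous, compactly supported, and at most $\card\{s\colon x\in W_i^s\}$ at each point $x$. Moreover, $\hat g_i(0)\geqslant(1-4\delta)w_i$ and
$$
|\hat g_i(\xi)|\leqslant w_i\,\psi(w_i\xi),\qquad\psi(y):=\min\left\{1,\frac2{|y|},\frac1{\delta y^2}\right\}.
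$$
With $b_j:=\psi(2^{j-1})$ we have
$$
\psi(y)\leqslant\sum_{j\geqslant0}b_j\mathbf{1}_{\{|y|\leqslant2^j\}},\qquad\sum_{j\geqslant0}2^{j+1}b_j\leqslant8\sum_{j\geqslant0}\min\{1,2^{-j}/\delta\}\leqslant20\log d.
$$

A box of volume $v$ centered at the origin contains at most $2\Delta v$ nonzero points of $\cO^*$. Indeed, by \eqref{norm} it contains none if $\Delta v<1$. Otherwise it splits into at most $2\Delta v$ boxes of volume less than $1/\Delta$, each containing at most one point. Applying this to the boxes $\{|w_i\xi_i|\leqslant2^{j_i}\text{ for all }i\}$ gives
$$
\sum_{\xi\in\cO^*\setminus\{0\}}\prod_i\psi(w_i\xi_i)\leqslant\frac{2\Delta(20\log d)^d}{|W|}\leqslant4\cdot2^{-d}.
$$
By Poisson summation, the number of points in question is at least
$$
\sum_{x\in\cO}\prod_ig_i(x_i)=\frac1{\sqrt\Delta}\sum_{\xi\in\cO^*}\prod_i\hat g_i(\xi_i)\geqslant\frac{|W|}{\sqrt\Delta}\left((1-4\delta)^d-4\cdot2^{-d}\right).
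$$
Since $4\delta d\leqslant4/\log d$, the lemma follows.
\end{proof}

\subsection{A net modulo symmetries}
Let $G$ be the group of maps $x\mapsto ux+z$, where $z\in q\cO$ and $u$ is a unit of $\cO$ with $u\equiv1\pmod{q}$. We let $G$ act trivially on marks. Each such map preserves $\cO$ and every residue class of $\cO$ modulo $q\cO$. Since $\Nm(u)=1$, it sends ranges to ranges of the same measure. Set $\beta:=2$ for the cube and $\beta:=10$ for the torus.

\begin{lemma}\label{net}
There is a family $\cW$ of ranges, with $\log\card\cW\leqslant\beta d\log d+C_1d\log\log d$, such that:
\begin{enumerate}[label={\upshape(\roman*)}]
\item each $W'\in\cW$ has measure at least $(1-16/\log d)V$ and lies in $B'\times\Sigma^d$ for some box $B'$ with $|B'|\leqslant V$;
\item for each connected range $W$ of measure $V$ there is $g\in G$ such that $gW$ contains a member of $\cW$.
\end{enumerate}
\end{lemma}

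\begin{proof}
Let $W$ be a connected range of measure $V$, and let $\ell_1,\dots,\ell_d$ be the side lengths of its hull. Then $\sqrt\Delta\leqslant2^{-d}V\leqslant\prod\ell_i\leqslant V$.

We first normalize the shape. By Minkowski's theorem there is a nonzero $\alpha\in\cO$ with $|\alpha_i|\leqslant\ell_i$ for all $i$, and hence $\Nm(\alpha)\leqslant V$. The Dedekind zeta function at $2$ is at most $\zeta(2)^d$, so there are at most $V^2\zeta(2)^d$ ideals of norm at most $V$. The units congruent to $1$ modulo $q$ have index at most $q^d$ in the group of all units. By \eqref{small}, the possible $\alpha$ therefore form $\exp(O(d\log\log d))$ orbits under these units. Fix a representative of each orbit. After replacing $W$ by $uW$, we may assume that $\alpha$ is a representative.

Choose integers $j_i\geqslant0$ such that $\ell_i':=|\alpha_i|e^{j_i\delta}$ satisfies $\ell_i'\leqslant\ell_i<e^\delta\ell_i'$. Then $1\leqslant\prod\ell_i'\leqslant V$, and $\sum j_i\leqslant\delta^{-1}\log V\leqslant d^2\log^2d$. The number of possible vectors $(j_i)$ is thus at most $(e+ed\log^2d)^d$. Consequently there are at most $\exp(d\log d+O(d\log\log d))$ possible vectors $\ell'$.

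Next we normalize the position. For each $\ell'$, fix a maximal set of points of $\R^d/q\cO$ such that the open boxes with sides $\delta\ell_i'$ centered at them are disjoint, and fix lifts of these points to $\R^d$. By \eqref{inj} these boxes embed in $\R^d/q\cO$. Hence the number of points is at most
$$
q^d\sqrt\Delta\,\delta^{-d}=\exp(d\log d+O(d\log\log d)).
$$
By maximality, after a translation by an element of $q\cO$, the center of the hull differs from one of the lifts by at most $\delta\ell_i'$ in the $i$-th coordinate, for every $i$. Let $B'=\prod I_i'$ be the closed box with sides $\ell_i'$ centered at this lift. The endpoints of $I_i$ are within $2\delta\ell_i'$ of those of $I_i'$.

Finally, divide $I_i'$ into $1/\delta$ equal closed intervals, and replace $W_i^s$ by the union of those that it contains. This defines a range $W'\subset W$. Each $W_i^s$ loses length at most $8\delta\ell_i'$, and $w_i\geqslant\ell_i'$. Therefore $|W'|\geqslant(1-16\delta)^dV$, which gives (i). Given $B'$, each coordinate of $W'$ has $O(1)$ possible forms for the cube, and at most $(1+1/\delta)^8$ for the torus. We take for $\cW$ the family of all ranges $W'$ that arise.
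\end{proof}

\subsection{A container lemma}
The following is a version of the hard-core container lemma of Campos and Samotij \cite{CS}. We include the short proof, which follows their idea.

\begin{lemma}\label{container}
Let $\cI$ be a nonempty family of subsets of an $M$-element set $Y$ that is closed under taking subsets, and let $0<p,\eta<1/2$. One can assign to each $F\in\cI$ a set $H(F)\subset Y$ so that:
\begin{enumerate}[label={\upshape(\roman*)}]
\item every $S\in\cI$ has a subset $F$ with $\card F\leqslant2pM/\eta$ and $S\setminus F\subset H(F)$;
\item $\P(H(F)_p\in\cI)\geqslant e^{-2\eta pM}$ for every $F\in\cI$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $g(F):=\P(F\cup Y_p\in\cI)$, so that $g(F)\geqslant(1-p)^M$ for $F\in\cI$. Define
$$
H(F):=\{y\in Y\setminus F\colon g(F\cup\{y\})>(1-\eta)g(F)\}.
$$
Given $S$, take an inclusion-maximal $F\subset S$ with $g(F)\leqslant(1-\eta)^{\card F}$; the empty set has this property. The lower bound on $g(F)$ gives $\card F\leqslant2pM/\eta$, and maximality gives $S\setminus F\subset H(F)$.

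For (ii), write $H=H(F)$, and let $A$ have the law of $Y_p$ conditioned on $F\cup Y_p\in\cI$. For $y\in H$,
$$
\P(y\in A)=p\,g(F\cup\{y\})/g(F)\geqslant(1-\eta)p.
$$
Given $A\setminus\{y\}$, the probability that $y\in A$ is $0$ or $p$. Reveal the elements of $H$ in a fixed order, and let $p_y$ be the conditional probability that $y\in A$ given the earlier ones. Then $0\leqslant p_y\leqslant p$ and $\E p_y\geqslant(1-\eta)p$.

By convexity, the relative entropy of a Bernoulli($p_y$) variable with respect to a Bernoulli($p$) variable is at most $(1-p_y/p)\log\frac1{1-p}$. By the chain rule, the relative entropy of $A\cap H$ with respect to $H_p$ is at most $2\eta pM$. Since $A\cap H$ always belongs to $\cI$, this relative entropy is at least $-\log\P(H_p\in\cI)$.
\end{proof}

\section{Proofs}\label{secproofs}

\subsection{Preliminary objects}
A coordinate projection does not increase dispersion, so $\disp(n,d)$ and $\disp_\T(n,d)$ are nondecreasing in $d$. In Lemma \ref{field} we have $d'\log d'=d\log d+O(d)$. It therefore suffices to prove Theorems \ref{cube} and \ref{torusabove} when $d$ is large and is the degree of one of these fields.

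\begin{prop}\label{periodic}
Let $\ep>0$ and let $E$ be a cube of side $1/\card\Sigma$. There is a set $P\subset E\times\Sigma^d$ with
$$
\card P\leqslant(\beta d\log d+Cd\log\log d)/\ep
$$
that meets every connected range of measure $\ep$ contained in $E\times\Sigma^d$.
\end{prop}

\begin{proof}
By dilation, we may instead take $\ep=V$ and let $E$ be a cube with $|E|(\card\Sigma)^d=V/\ep_0$, where $\ep_0$ is the original value of $\ep$. Put
$$
\kappa:=\frac{\beta d\log d+C_1d\log\log d+1}{1-21/\log d},\qquad p:=\frac{\kappa\sqrt\Delta}{V}<1.
$$
Select each element of $(\cO/q\cO)\times\Sigma^d$ independently with probability $p$. Let $P_0\subset\cO\times\Sigma^d$ be the preimage of the selected set. Then $P_0$ is invariant under $G$.

By Lemmas \ref{count} and \ref{net}, each $W'\in\cW$ contains at least $(1-21/\log d)V/\sqrt\Delta$ points of $\cO\times\Sigma^d$. By \eqref{inj} they are selected independently. Thus
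$$
\P(P_0\text{ misses some }W'\in\cW)\leqslant\card\cW\cdot e^{-(1-21/\log d)\kappa}\leqslant e^{-1}.
$$
The number of selected elements is binomial with mean $pq^d(\card\Sigma)^d\geqslant d$. By Chebyshev's inequality, it exceeds $1+1/\log d$ times its mean with probability at most $\log^2d/d$. Fix an outcome in which neither event occurs.

By Lemma \ref{net}(ii) and invariance, $P_0$ meets every connected range of measure $V$. The same is true of every translate of $P_0$. Averaged over translations modulo $q\cO$, the number of points in $E\times\Sigma^d$ is at most
$$
\left(1+\frac1{\log d}\right)\frac{pq^d(\card\Sigma)^d|E|}{q^d\sqrt\Delta}=\left(1+\frac1{\log d}\right)\frac\kappa{\ep_0}.
$$
Let $P$ be the part in $E\times\Sigma^d$ of a translate for which the count does not exceed this average.
\end{proof}

\subsection{Estimate from above for the cube}
Apply Proposition \ref{periodic} with $\Sigma=\{+\}$, $E=[0,1]^d$ and $\ep=(2d\log d+Cd\log\log d)/n$. We obtain at most $n$ points that meet every box of volume $\ep$, and hence every larger box. This proves Theorem \ref{cube}. \hfill$\Box$

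\subsection{Estimate from above for the torus}
Take $\Sigma=\{+,-\}$ and $E=[0,1/2]^d$, and map $E\times\Sigma^d$ onto $\T^d$ by $(x,s)\mapsto(s_1x_1,\dots,s_dx_d)$. For an arc $A_i$, the sets $W_i^s:=\{x\in[0,1/2]\colon sx\in A_i\}$ are unions of at most two intervals, and their lengths add up to $|A_i|$. Their union is the image of $A_i$ under the distance to the nearest integer, so it is an interval.

The preimage of a periodic box is therefore a connected range whose measure is the volume of the box. The image of the set $P$ from Proposition \ref{periodic} has dispersion at most $\ep$, and Theorem \ref{torusabove} follows. \hfill$\Box$

\subsection{Estimate from below for the torus: a regular box}
By \eqref{trivial} we may assume that $d$ is large, and all inequalities below are asserted for large $d$. Put
$$
\lambda:=\log d,\qquad k:=\left\lfloor\frac{\lambda}{200\log\lambda}\right\rfloor,\qquad\gamma:=\lambda^{-2},\qquad\ep:=\frac{dk}{4000\,n}.
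$$
The hypothesis on $n$ gives $\ep\leqslant e^{-\lambda^5}$. Suppose that $X\subset\T^d$ has $n$ points and $\disp_\T(X)\leqslant\ep$. We shall construct an empty periodic box of volume greater than $\ep$. This contradiction will prove Theorem \ref{torusbelow}.

Slicing a periodic box $R$ into $\lceil|R|/\ep\rceil-1$ equal parts shows that
\begin{equation}\label{many}
\card(X\cap R)\geqslant|R|/(2\ep)\qquad\text{if }|R|\geqslant2\ep.
\end{equation}

A \emph{fine cell} in coordinate $i$ is a set $\{x\in\T^d\colon x_i\in[j/d,(j+1)/d)\}$. A coordinate is \emph{free} for a periodic box if the corresponding arc is the whole circle. Deleting a cell in a free coordinate leaves a periodic box, for which that coordinate is no longer free.

\begin{lemma}\label{regular}
There is a periodic box $R$, with a set $D$ of at least $0.99d$ free coordinates, such that $Y:=X\cap R$ and $M:=\card Y$ satisfy
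$$
\ep e^{\lambda^5/2}\leqslant|R|\leqslant\ep e^{\lambda^5},\qquad d^3\leqslant M\leqslant n|R|.
$$
Moreover, to each fine cell $c$ in a coordinate from $D$ one can assign a set $\tilde c\subset Y\cap c$, and a set $D(c)$ of at most $3\sqrt d$ coordinates including that of $c$, so that:
\begin{enumerate}[label={\upshape(\roman*)}]
\item $\card\tilde c\leqslant2M/d$;
\item in each coordinate from $D$, the sets $\tilde c$ cover all but at most $\gamma M/2$ points of $Y$;
\item $\card(\tilde c\cap c')\leqslant Md^{-3/2}$ for each fine cell $c'$ in a coordinate from $D\setminus D(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By averaging, there is a box $R$ of volume $\ep e^{\lambda^5}$, restricted only in the first coordinate, with at most $n|R|$ points of $X$. We modify $R$ in steps; $D$, $Y$ and $M$ always refer to the current box.

Consider a fine cell $c$ in a free coordinate. If $\card(Y\cap c)>2M/d$, call $c$ \emph{large}, and let $\tilde c=\emptyset$ and $D(c)$ consist of the coordinate of $c$. Otherwise start with the box $R\cap c$. As long as some fine cell in a free coordinate of this box contains more than $Md^{-3/2}$ of its points of $X$, delete that cell. There are at most $2\sqrt d$ deletions. Let $R_c$ be the resulting box, let $\tilde c:=X\cap R_c$, and let $D(c)$ consist of the coordinates used, including that of $c$. Then (i) and (iii) hold, and
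$$
(1-2/\sqrt d)\,|R|/d\leqslant|R_c|\leqslant|R|/d.
$$

If some cell $c$ that is not large has $\card\tilde c<(1-\gamma/4)M/d$, replace $R$ by $R_c$ and start again. Such a step multiplies the density $M/|R|$ by at most $e^{-\gamma/8}$. It divides the volume by at most $2d$ and uses at most $3\sqrt d$ coordinates. After $\lceil16\lambda^3\rceil$ steps, the volume would still be at least $\ep e^{\lambda^5-20\lambda^4}$, while the density would be at most $n/d^2<1/(2\ep)$. This contradicts \eqref{many}, so the procedure stops earlier. The stated bounds on $D$, $|R|$ and $M$ follow, the lower bound on $M$ coming from \eqref{many}.

At the end, each cell that is not large has $\card\tilde c\geqslant(1-\gamma/4)M/d$. If a coordinate has $b$ large cells, then $2b+(d-b)(1-\gamma/4)\leqslant d$, so $b\leqslant\gamma d/4$. Its sets $\tilde c$ thus cover at least $(1-\gamma/4)^2M$ points, which gives (ii).
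\end{proof}

\subsection{Estimate from below for the torus: sets without crowded cells}
Fix the objects provided by Lemma \ref{regular}, and put $u:=\lceil d^{3/4}\rceil$. For $J\subset D$ with $\card J=u$, let $\cI_J$ be the family of subsets of $Y$ that have fewer than $k$ points in every fine cell in a coordinate from $J$.

\begin{lemma}\label{few}
For each such $J$ there are sets $H_J(F)\subset Y$, $F\in\cI_J$, with $\card H_J(F)<\gamma M$ and the following property. Every $S\in\cI_J$ has a subset $F$ with $\card F\leqslant d\lambda^{-24}$ and $S\setminus F\subset H_J(F)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{container} to $\cI_J$ with $p:=d\lambda^{-32}/M$ and $\eta:=\lambda^{-7}$. Since $2pM/\eta\leqslant d\lambda^{-24}$ and $2\eta<\lambda^{-6}$, it suffices to prove that
\begin{equation}\label{janson}
\P(H_p\in\cI_J)\leqslant\exp(-\lambda^{-6}pM)\qquad\text{if }H\subset Y,\ \card H\geqslant\gamma M.
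\end{equation}

Set $h:=\lceil\gamma M/(4d)\rceil$ and $\theta:=ph$. Then $h\geqslant k$ and $1\leqslant k^2/\theta\leqslant\lambda^{36}$. By Lemma \ref{regular}(i) and (ii), each coordinate from $J$ has at least $\gamma d/8$ cells with $\card(\tilde c\cap H)\geqslant h$. Let $m\geqslant\gamma du/8$ be the total number of these cells. In each of them choose an $h$-element set $c^*\subset\tilde c\cap H$. If $H_p\in\cI_J$, then $H_p$ contains no $k$-element subset of any $c^*$.

We apply Janson's inequality \cite[Theorem 2.14]{JLR} to the family of pairs $(c,e)$, where $e\subset c^*$ and $\card e=k$. It states that the probability that no $e$ lies in $H_p$ is at most $\exp(-\mu^2/(2\Xi))$, where
$$
\mu:=m\binom hkp^k,\qquad\Xi:=\sum_{(c,e),\,(c',e')\colon e\cap e'\ne\emptyset}p^{\card(e\cup e')}.
$$
Write $a_{cc'}:=\card(c^*\cap c'^*)$. Given $c$ and $c'$, the number of pairs $e,e'$ with exactly $r$ common points is at most
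$$
\binom{a_{cc'}}r\binom{h-r}{k-r}^2\leqslant a_{cc'}^r\binom hk^2\left(\frac kh\right)^{2r}.
$$
Hence
$$
\frac{\Xi}{\mu^2}\leqslant\frac1{m^2}\sum_{c,c'}\sum_{r=1}^kx_{cc'}^r,\qquad x_{cc'}:=\frac{a_{cc'}}h\cdot\frac{k^2}\theta.
$$

Fix $c$. In any one coordinate, the numbers $a_{cc'}/h$ add up to at most $1$. If the coordinate of $c'$ is not in $D(c)$, then Lemma \ref{regular}(iii) gives $x_{cc'}\leqslant4\lambda^{38}d^{-1/2}\leqslant1/2$. These cells $c'$ contribute at most $2uk^2/\theta$ in total. The remaining cells contribute at most
$$
3\sqrt d\cdot k\,(k^2/\theta)^k\leqslant3k\,d^{1/2+36/200}\leqslant u.
$$
Therefore
$$
\frac\Xi{\mu^2}\leqslant\frac{3uk^2}{m\theta}\leqslant\frac{96k^2}{\gamma^2pM}.
$$
Since $\gamma^2/(192k^2)\geqslant\lambda^{-6}$, inequality \eqref{janson} follows.
\end{proof}

\subsection{Estimate from below for the torus: the empty box}
We first shrink $R$ at random to a volume comparable to $\ep$. Put
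$$
\Lambda:=\log\frac{|R|}{100\ep}\leqslant\lambda^5,\qquad Q:=\lfloor d\lambda^{-11}\rfloor,\qquad t:=\lceil d\lambda^{-18}\rceil,
$$
and note that $\Lambda\geqslant1$ and
\begin{equation}\label{mean}
Me^{-\Lambda}\leqslant100\,n\ep=dk/40.
\end{equation}
Define \emph{coarse cells} in the same way as fine cells, with $Q$ in place of $d$. Independently for each $i\in D$, with probability $\Lambda Q/\card D$, delete from $R$ a uniformly chosen coarse cell in coordinate $i$. Let $R'$ be the resulting box, and let $Z:=X\cap R'$.

For $T\subset Y$, let $\nu(T)$ be the average over $i\in D$ of the number of coarse cells in coordinate $i$ that meet $T$. By independence,
\begin{equation}\label{survive}
\P(T\subset Z)\leqslant e^{-\Lambda\nu(T)}.
\end{equation}
Call a $t$-element set $T$ \emph{spread} if $\nu(T)\geqslant t(1-1/\Lambda)$. We claim that some outcome has the following three properties.

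\begin{enumerate}[label={\upshape(\alph*)}]
\item At most $\Lambda Q+Q/10$ cells were deleted.
\item $\card Z\leqslant dk/10$.
\item For all $J$ and all $F\in\cI_J$ with $\card F\leqslant d\lambda^{-24}$, the set $Z\cap H_J(F)$ has fewer than $\frac12\binom{\lceil d/20\rceil}t$ spread subsets.
\end{enumerate}

By Chebyshev's inequality, (a) fails with probability at most $100\Lambda/Q=o(1)$. By \eqref{mean}, \eqref{survive} and Markov's inequality, (b) fails with probability at most $1/4$. For fixed $J$ and $F$, the expected number of spread subsets in (c) is at most
$$
\frac{(\gamma M)^t}{t!}\,e^{-\Lambda t+t}\leqslant\frac{(d/\lambda)^t}{t!},
$$
whereas $\binom{\lceil d/20\rceil}t\geqslant(d/40)^t/t!$. So (c) fails for this pair with probability at most $2(40/\lambda)^t\leqslant e^{-t}$. Since $\log(M+1)\leqslant2\lambda^5$, the number of pairs $(J,F)$ is at most
$$
d^u(M+1)^{d\lambda^{-24}}\leqslant e^{t/2}.
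$$
This proves the claim. Fix such an outcome. By (a),
$$
|R'|\geqslant|R|e^{-\Lambda-1/5}\geqslant80\ep.
$$

We now delete further cells from $R'$, always in coordinates from $D$ that are still free. First, as long as some such coarse cell contains at least $dk/(10Q)$ remaining points, we delete it. By (b) this happens at most $Q$ times. Second, as long as some such fine cell contains at least $k$ remaining points, we delete it. This happens at most $d/10$ times. Let $S\subset Z$ be the set of points that are left. More than $d/2$ coordinates from $D$ are still free.

We show that $\card S\leqslant d/10$. Suppose not. Choose a set $J$ of $u$ coordinates from $D$ that are still free. Then $S\in\cI_J$. With $F$ as in Lemma \ref{few}, the set $S':=S\setminus F$ lies in $Z\cap H_J(F)$ and has at least $d/20$ points.

At most $(\Lambda+2)Q\leqslant2d\lambda^{-6}$ coordinates from $D$ were used for coarse cells. In every other coordinate from $D$, each coarse cell contains at most $dk/(10Q)\leqslant\lambda^{12}$ points of $S'$. Let $T$ be a uniformly random $t$-element subset of $S'$. In such a coordinate, $t$ minus the number of coarse cells that meet $T$ is at most the number of pairs from $T$ that share a cell. Consequently
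$$
\E[t-\nu(T)]\leqslant\frac{2d\lambda^{-6}}{\card D}\,t+\binom t2\frac{\lambda^{12}}{\card S'-1}\leqslant24\,t\lambda^{-6}\leqslant\frac t{2\Lambda}.
$$
By Markov's inequality, at least half of the $t$-element subsets of $S'$ are spread. This contradicts (c).

Thus $\card S\leqslant d/10$, and we can remove each remaining point by deleting a fine cell in a separate free coordinate. Since passing to $R'$ we have deleted at most $Q$ coarse cells and at most $d/5$ fine cells. The final periodic box contains no point of $X$, and its volume is at least
$$
80\ep\,(1-1/Q)^Q(1-1/d)^{d/5}\geqslant10\ep.
$$
This contradicts $\disp_\T(X)\leqslant\ep$, and Theorem \ref{torusbelow} is proved. \hfill$\Box$

\end{document}
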